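\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cosupp}{\operatorname{cosupp}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
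\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ucI}{\underline{\cI}}
\newcommand{\ucJ}{\underline{\cJ}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\Res}{{\mathsf{Res}}}

\begin{document}

\title[Resolution from the cosupports]
{Functorial resolution of singularities from the cosupports alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In characteristic zero, singularities can be resolved by blowing up smooth
centres \cite{H1}, and the centres can be prescribed by a functorial rule
\cite{V, BM2, W, Ko}. These rules read the centres from equations: they
differentiate, restrict to hypersurfaces of maximal contact, and compare
orders. The problem they solve, however, concerns a sequence of closed sets.
Each centre has to lie in the current set, and the last set has to be empty.
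We show here that a functorial rule needs to see nothing but these sets.

The natural setting is that of a \emph{marked ideal} $\ucI=(M,N,E,\cI,d)$.
Here $N$ is a smooth closed subvariety of a smooth variety $M$, $E$ is an
ordered simple normal crossings divisor on $M$ transverse to $N$,
$\cI\subset\cO_N$ is a coherent ideal, and $d$ is a positive integer. The
\emph{cosupport} of $\ucI$ is the set where $\cI$ has order at least $d$. A
blowing-up is \emph{admissible} if its centre is smooth, lies in the
cosupport and has normal crossings with $E$. One transforms $\cI$ by pulling
it back and dividing by the $d$'th power of the exceptional ideal. A
\emph{resolution} of $\ucI=\ucI_0$ is a sequence of admissible blowings-up
\begin{equation}\label{eq:seq}
M=M_0\stackrel{\s_1}{\longleftarrow}M_1\longleftarrow\cdots
\stackrel{\s_t}{\longleftarrow}M_t,
\end{equation}
with centres $C_j\subset M_j$ and transforms $\ucI_j$, such that
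$\cosupp\ucI_t=\emptyset$.

\begin{theorem}\label{thm:main}
One can assign a resolution \eqref{eq:seq} to every marked ideal $\ucI$ in
characteristic zero, in such a way that:
\begin{enumerate}
\item The centre $C_j$ depends only on $(M,E)$ and on the closed sets
$$\cosupp\ucI_0,\ \cosupp\ucI_1,\ \ldots,\ \cosupp\ucI_j.$$
\item The assignment is functorial for regular morphisms; in particular, for
smooth morphisms and extensions of the ground field.
\end{enumerate}
\end{theorem}

Condition (1) has the following meaning. Suppose that two marked ideals on
$(M,E)$ have been assigned the same first $j$ blowings-up, and have had the
same cosupports in years $0,\ldots,j$. Then they are assigned the same centre
in year $j$. So the rule is told neither $\cI$, nor $d$, nor $N$, nor even
$\dim N$. Condition (2) means that, if $\vp:M'\to M$ is regular, then the
resolution of $\vp^*\ucI$ is the pull-back of that of $\ucI$, with empty
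blowings-up omitted.

\begin{corollary}\label{cor:equiv}
Let $\vp:M'\to M$ be regular, and let $\ucJ$ be a marked ideal on
$(M',\vp^{-1}E)$ with the same set of resolutions as $\vp^*\ucI$. Then the
resolution assigned to $\ucJ$ is the pull-back of that assigned to $\ucI$.
\end{corollary}

One would like to go further and discard the earlier cosupports. This cannot
be done, even if the exceptional divisor and its ordering are kept.

\begin{proposition}\label{prop:history}
There is no assignment of resolutions to marked ideals, functorial for
isomorphisms and open embeddings, in which $C_j$ is a function of the triple
$(M_j,E_j,\cosupp\ucI_j)$.
\end{proposition}

\subsection{Equivalence and earlier functoriality theorems}
Two marked ideals are \emph{weak-equivalent}, following Hironaka \cite{H2},
if they allow the same sequences of admissible blowings-up and products with
a line. Bierstone and Milman call them \emph{equivalent} if this remains so
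when blowings-up of intersections of two members of $E$ are also allowed.
They prove that resolution is functorial for smooth morphisms and for
equivalence classes \cite[Thm.\,1.3]{BM3}, the dimension of $N$ being fixed
\cite[Thm.\,7.1]{BM3}. This was extended to regular morphisms in \cite{BMT}.
They ask whether weak equivalence is enough \cite[Question 1.2]{BM3}.

Villamayor's constructive resolution is compatible with weak equivalence of
basic objects on a given smooth variety; see \cite{BEV}, and see \cite{BGV}
for a canonical representative of a weak equivalence class. That algorithm
does depend on the dimension in which the data are presented
\cite[Ex.\,11-3]{Ma}. In all this work, products with a line serve to recover
the numbers $\operatorname{ord}_x\cI/d$, from which the centres are built.

Corollary \ref{cor:equiv} includes a positive answer to the question of
Bierstone and Milman with no condition on dimensions. It uses no test
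transformations other than admissible blowings-up, and these do not determine
the orders. For example, $(y^3,3)$ and $(xy^3,3)$ on $\IA^2$ have the same
resolutions, since for both the cosupport is always the strict transform of
$\{y=0\}$. But their orders at the origin differ, so they are not
weak-equivalent \cite[Thm.\,6.1]{BM3}. Theorem \ref{thm:main} is stronger
again, because the rule has no access to blowings-up that it has not performed.

The closest precedent for condition (1) is the algorithm of Cossart, Jannsen
and Saito for excellent schemes of dimension at most two \cite{CJS}, whose
centres are determined by the maximal singular locus and its history.
Cossart, Piltant and Schober \cite{CPS} take an assumption of this type on
hypersurfaces as a hypothesis from which to deduce principalization.

\subsection{Resolution from the singular loci}
We prove Theorem \ref{thm:main} for any system of closed sets that is locally
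given by marked ideals (Theorem \ref{thm:system}). No patching argument is
needed, because the rule never sees the local marked ideals. In particular, a
subvariety $X\subset M$ can be made smooth by normally flat blowings-up,
knowing only the successive maximum loci of the Hilbert--Samuel function and
the years in which the maximum drops (Section \ref{sec:prep}, Step I). For a
hypersurface, we can dispense with the multiplicities as well.

\begin{theorem}\label{thm:hyp}
To every reduced hypersurface $X$ in $(M,E)$ one can assign a sequence
\eqref{eq:seq}, functorially for regular morphisms, with the following
properties, where $X_j$ denotes the strict transform of $X$.
\begin{enumerate}
\item Each $C_j$ is smooth, lies in $\Sing X_j$ and has normal crossings with
$E_j$, and $X_t$ is smooth.
\item $C_j$ depends only on $(M,E)$ and on the closed sets
$\Sing X_i\subset M_i$, $0\le i\le j$.
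\end{enumerate}
\end{theorem}

The centres here need not be equimultiple. Our proof uses the fact that $X$
has one equation, and we leave the following open.

\begin{question}
Does Theorem \ref{thm:hyp} hold in arbitrary codimension?
\end{question}

\subsection{The method}
Suppose that the mark $d$ is known. There is a largest ideal on $M$ which,
with mark $d$, is consistent with the centres and cosupports seen so far. We
call it the \emph{envelope}. The classical resolution of its transform is
admissible for the unknown marked ideal. If it does not resolve the latter,
then the envelope becomes strictly smaller. At a generic point of the image
of the cosupport in $M$, all later envelopes lie between two ideals whose
quotient has finite length, so this happens only finitely often. Since $d$ is
not known, we try $1,2,\ldots$ in turn, and give up a value when it proposes
a centre that is not in the cosupport.

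Envelopes are ideals defined by base conditions, as in Zariski's theory of
complete ideals. They are analogues, for one finite sequence of blowings-up,
of Hironaka's characteristic algebra \cite{H3, BGV}. Keeping a hypothesis
until it is refuted is Gold's identification by enumeration \cite{Go}. The
induction on codimension follows Hironaka \cite{H1} and Temkin \cite{T1}.

We use the theorem of \cite{BM3, BMT} as a tool, so we do not give a new
proof that resolutions exist. Our sequence differs in general from that of
\cite{BM3}; it has to, by \S\ref{sec:compare}. We do not describe its centres
by a numerical invariant, and we claim no compatibility with closed
embeddings of $M$.

\section{Marked ideals and systems of loci}
A \emph{variety} is a reduced separated scheme of finite type over a field of
characteristic zero. It need not be equidimensional, and morphisms need not
respect ground fields. Points are scheme points, and closed subsets carry
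their reduced structure. We regard $E$ as an ordered list of smooth
hypersurfaces, its \emph{members}. After a blowing-up, we take their strict
transforms and append the exceptional divisor. Empty members and empty
blowings-up are ignored.

A closed set $Z$ has \emph{normal crossings with $E$ at $x\in Z$} if, for
some regular system of parameters at $x$, $Z$ is a coordinate subspace and
the members through $x$ are coordinate hyperplanes. Let $B(Z,E)$ be the
closed subset of $Z$ where this fails. It contains no generic point of $Z$.
We call $Z$ a \emph{centre} if $B(Z,E)=\emptyset$.

A morphism $\vp$ is \emph{regular} if it is flat with geometrically regular
fibres. Pull-back by $\vp$ preserves reducedness, orders of ideals, singular
loci and the sets $B(Z,E)$. It commutes with blowing up, strict transform and
proper direct image. The generic points of $\vp^{-1}(Z)$ are the generic
points of the fibres over the generic points of $Z$, and they have the same
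codimensions as their images. From now on, \emph{functorial} refers to
regular morphisms.

\subsection{Results that we use}
When $(M,E)$ is understood, we write $(\cI,d)$ for $(M,M,E,\cI,d)$.

\begin{theorem}[{\cite[Thms.\,1.3,\,7.1]{BM3},
\cite[Thm.\,1.3, Rem.\,5.1]{BMT}}]\label{thm:classical}
Every marked ideal $(\cI,d)$ has a functorial resolution $\sR(\cI,d)$.
\end{theorem}

Let $\cD^i(\cI)$ be the ideal generated by the derivatives of order $\le i$
of sections of $\cI$. The zero set of $\cD^{d-1}(\cI)$ is $\cosupp(\cI,d)$.
If $\s$ is admissible for $(\cI,d)$, with exceptional divisor $F$ and
transform $\cI'$, then
\begin{equation}\label{eq:giraud}
\s^*\cD^i(\cI)\subset\cD^i(\cI')\cdot\cO(-(d-i)F),\qquad i\le d-1
\end{equation}
(see \cite{Gi} or \cite[Cor.\,3.6]{BM3}). In particular, if $\cI$ has order
$\le d$ everywhere, then so does $\cI'$.

For a closed set $Z\subset M$ and $x\in Z$, put
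$$
h_Z(x):=(1-T)^{\dim\cO_{M,x}}\sum_{k\ge0}
\dim\left(\fm_{Z,x}^k/\fm_{Z,x}^{k+1}\right)T^k .
$$
This series is unchanged by regular pull-back, and $Z$ is smooth at $x$ if
and only if it is a power of $1-T$. We order such series lexicographically.
On a component of $M$ of dimension $m$, the coefficients of
$h_Z(x)/(1-T)^{m+1}$ at a closed point form the Hilbert--Samuel function.
Comparing these coefficients one by one gives a partial order, the
\emph{termwise} order, which the lexicographic order refines. We use the
following facts, due to Bennett and Hironaka
(see \cite{Be, H2}, \cite[Ch.\,III]{BM2} and \cite[\S1.3]{BM3}).
\begin{enumerate}
\item[(H1)] $h_Z$ is upper-semicontinuous and takes finitely many values.
\item[(H2)] After a blowing-up with smooth centre in $Z$ on which $h_Z$ is
constant, the value at any point of the strict transform is termwise at most
the value at its image.
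\item[(H3)] For fixed $m$, every termwise decreasing sequence of values is
eventually constant.
\item[(H4)] Each closed point $a\in Z$ has an \'etale neighbourhood $U\to M$
with a marked ideal $(U,N,\emptyset,\cI,d)$ whose cosupport, after any
sequence of admissible blowings-up, is the locus $\{h_{Z_j}=h_Z(a)\}$ in the
strict transform $Z_j$ of $Z\times_MU$.
\end{enumerate}

\subsection{Systems of loci}
\begin{definitions}
A \emph{system of loci} $\cS$ on $(M,E)$ consists of a closed set
$S_0\subset M$ and, recursively, of a closed set $S_{j+1}\subset M_{j+1}$ for
every sequence of blowings-up with centres $C_i\subset S_i$, $0\le i\le j$,
such that
\begin{equation}\label{eq:system}
S_{j+1}\setminus\s_{j+1}^{-1}(C_j)=\s_{j+1}^{-1}(S_j\setminus C_j).
\end{equation}
Such a sequence is called \emph{$\cS$-admissible}. It is a \emph{resolution}
if the last locus is empty. We let $\dim\cS$ be the largest dimension of any
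locus of $\cS$.

Let $\vp:M'\to M$ be regular. A system $\cS'$ on $(M',\vp^{-1}E)$ is a
\emph{pull-back} of $\cS$ if every $\cS$-admissible sequence pulls back to an
$\cS'$-admissible sequence, whose loci are the inverse images of the $S_j$.

The cosupports of a marked ideal form a system. We say that $\cS$ is
\emph{presentable, with mark $d$}, if the system of a marked ideal
$(M',M',\vp^{-1}E,\cI,d)$ is a pull-back of $\cS$ by a surjective regular
morphism $\vp$.
\end{definitions}

Presentability can be checked on the members of a finite \'etale covering.
Indeed, $(\cI,d)$ and $(\cI^k,kd)$ define the same system, so we can pass to
a common mark and take a disjoint union.

\begin{lemma}\label{lem:present}
The system of any marked ideal $(M,N,E,\cI,d)$ is presentable.
\end{lemma}

\begin{proof}
Off $N$, use the unit ideal. Near a closed point of $N$, choose coordinates
$(x,z)$ with $N=\{z=0\}$, and form the fibre product of $x:M\to\IA^n$ with
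the \'etale morphism $x|_N$. An open subset of it is an \'etale neighbourhood
which retracts onto the inverse image of $N$. So we can assume that there is
a retraction $\rho:M\to N$. Put $\cJ:=\cI_N^d+\rho^*\cI$.

We claim that, along any admissible sequence, the transform $\cJ_j$ of
$(\cJ,d)$ contains $\cI_{N_j}^d$, and equals $\cI_{N_j}^d+\rho_j^*\cI_j$ near
$N_j$, for a retraction $\rho_j$ defined near $N_j$. This gives
$\cosupp(\cJ_j,d)=\cosupp\ucI_j$, as required.

Assume the claim for $j$, and let $\mathfrak c$ be the ideal of $C_j$ in
$N_j$. Then $\cI_{C_j}=\cI_{N_j}+\rho_j^*\mathfrak c$ near $N_j$, and
$\s_{j+1}^*\cI_{N_j}=\cI_{N_{j+1}}\cdot\cO(-F)$, where $F$ is the exceptional
divisor. By Nakayama's lemma, $(\rho_j\s_{j+1})^*\mathfrak c=\cO(-F)$ near
$N_{j+1}$. So $\rho_j\s_{j+1}$ lifts there to a retraction onto the
blowing-up $N_{j+1}$ of $N_j$, and the claim follows for $j+1$.
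\end{proof}

\begin{theorem}\label{thm:system}
One can assign a resolution $\Res(\cS)$ to every presentable system $\cS$,
in such a way that:
\begin{enumerate}
\item $C_j$ depends only on $(M,E)$ and $S_0,\ldots,S_j$.
\item If $\cS'$ is a presentable pull-back of $\cS$, then $\Res(\cS')$ is the
pull-back of $\Res(\cS)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} follows, by Lemma \ref{lem:present}. To deduce
Corollary \ref{cor:equiv}, note that every admissible sequence extends to a
resolution. So two marked ideals with the same resolutions have the same
admissible sequences. Every closed point of a cosupport is an admissible
centre, so they define the same system.

\section{Envelopes}
Let $\cS$ be a system with $S_0$ nowhere dense; then every $S_j$ is nowhere
dense. Fix an $\cS$-admissible sequence, finite or infinite. Let
$\pi_j:M_j\to M$ be the composite morphism, and define divisors $K_j$ by
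$$
K_0:=0,\qquad K_{j+1}:=\s_{j+1}^*K_j+\s_{j+1}^{-1}(C_j).
$$
If the sequence is admissible for $(\cI,n)$, then
$\pi_j^*\cI=\cI_j\cdot\cO(-nK_j)$.

For a closed set $S$, let $\cI_S^{(n)}$ be the $n$'th symbolic power of its
ideal. Its sections are the functions of order $\ge n$ at the generic points
of $S$, or equivalently at all points of $S$. It commutes with regular
pull-back.

\begin{definition}
The \emph{envelope} with mark $n$ in year $j$ is the coherent ideal
$$
\cJ_{n,j}:=\left\{f\in\cO_M:\ \pi_j^*f\in\cI_{S_j}^{(n)}\cdot\cO(-nK_j)\right\}.
$$
We put $\cA_{n,j}:=\pi_j^*\cJ_{n,j}\cdot\cO(nK_j)\subset\cI_{S_j}^{(n)}$.
\end{definition}

These ideals depend only on the first $j$ blowings-up and on $S_j$. They
commute with regular pull-back, by flat base change.

\begin{lemma}\label{lem:env}
Suppose that $\cS$ is presentable with mark $d$.
\begin{enumerate}
\item $\cJ_{n,j+1}\subset\cJ_{n,j}$.
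\item $\cosupp(\cA_{n,j},n)\supset S_j$, with equality if $n=d$.
\item Fix $j$, and let $\fa$ be the ideal of $\pi_j(S_j)$. There is an
integer $q$ such that $\fa^{qn}\cJ_{n,j}\subset\cJ_{n,i}$, for all $i\ge j$
and all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\in\cJ_{n,j+1}$, and let $g$ be the quotient of $\pi_j^*f$ by a
local equation of $nK_j$. Then $\s_{j+1}^*g$ is regular and vanishes to order
$\ge n$ on the exceptional divisor. Hence $g$ is regular and has order
$\ge n$ along $C_j$. It has order $\ge n$ on $S_j\setminus C_j$, by
\eqref{eq:system}.

The other assertions can be checked after a surjective regular pull-back. So
we assume that $\cS$ is the system of $(\cI,d)$.

(2) The inclusion holds because $\cA_{n,j}\subset\cI_{S_j}^{(n)}$. Since
$\cI_j\subset\cI_{S_j}^{(d)}$, we have $\cI\subset\cJ_{d,j}$. Therefore
$\cI_j\subset\cA_{d,j}$, which gives the opposite inclusion for $n=d$.

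(3) The ideal $\cT_i:=\cD^{d-1}(\cI_i)$ has zero set $S_i$. Choose $q$ with
$\pi_j^*\fa^q\subset\cT_j$. Let $K$ be the pull-back of $K_j$ to $M_i$. By
\eqref{eq:giraud},
$$
\pi_i^*\fa^q\subset\cT_i\cdot\cO(K-K_i)\subset\cI_{S_i}\cdot\cO(K-K_i).
$$
Raise this to the power $n$ and multiply by
$\pi_i^*\cJ_{n,j}\subset\cO(-nK)$.
\end{proof}

\section{Preparation of a centre}\label{sec:prep}
We will choose centres over local rings of $M$. Their closures have to be
made into centres without modifying anything over those local rings. The
following is a form of embedded desingularization that preserves normal
crossings points (compare \cite{H1}, \cite[\S12]{BM2}, \cite{T2}). We prove
the exact version that we need.

\begin{proposition}\label{prop:prep}
For each closed set $Z$ in $(M,E)$, there is a functorial sequence of
blowings-up $\sP(Z)$ after which the strict transform of $Z$ is a centre.
Each centre of $\sP(Z)$ has normal crossings with the current divisor $E_j$,
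lies in the current strict transform of $Z$, and lies over $B(Z,E)$.
\end{proposition}

We prove this together with Theorem \ref{thm:system}. Let $(\mathrm A_m)$ be
that theorem restricted to systems of dimension $\le m$, and let
$(\mathrm B_m)$ be the proposition restricted to sets of dimension $\le m$.
(In the functoriality statements, both objects satisfy the bound.) Both are
trivial for $m=-1$. In this section we deduce $(\mathrm B_m)$ from
$(\mathrm A_{m-1})$ and $(\mathrm B_{m-1})$. In the next, we deduce
$(\mathrm A_m)$ from $(\mathrm B_m)$. The constructions do not refer to $m$,
so they agree as $m$ increases.

We use the following criterion, obtained by completing a system of parameters.
\begin{enumerate}
\item[$(*)$] $Z$ has normal crossings with $E$ at $x$ if and only if $Z$ is
smooth at $x$ and the equations of those members through $x$ that do not
contain the germ of $Z$ restrict to part of a regular system of parameters of
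$\cO_{Z,x}$.
\end{enumerate}

\begin{lemma}\label{lem:persist}
Let $C\subset Z$ be a centre for $E$, and let $\Lambda$ be a sublist of $E$.
Suppose that $Z$ has normal crossings with $\Lambda$ at $x$. After blowing up
$C$, the strict transform of $Z$ has normal crossings, at its points over
$x$, with the list formed by the strict transform of $\Lambda$ and the
exceptional divisor.
\end{lemma}

\begin{proof}
We can assume that $x\in C$. Choose parameters $(z,y,w)$ as follows. The
$z_i$ generate $\cI_Z$ and include the equations of the members of $\Lambda$
containing $Z$. The $z_i,y_i$ generate $\cI_C$, and the $y_i$ include the
equations of the members of $\Lambda$ containing $C$ but not $Z$; this is
possible by $(*)$ for $Z$. The $w_i$ include the equations of the other
members of $\Lambda$ through $x$; this is possible by $(*)$ for $C$. Now all
the subvarieties in question are coordinate subspaces in the standard charts
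of the blowing-up.
\end{proof}

\begin{proof}[Proof of $(\mathrm B_m)$]
We keep the same letters for strict transforms.
\smallskip

\noindent{\bf Step I. Making $Z$ smooth.}
Let $h$ be the maximum of $h_Z$ on $\Sing Z$. It is not a value at a smooth
point. By (H1) and (H2), the sets $S_j:=\{h_{Z_j}=h\}\subset\Sing Z_j$ are
closed, and form a system $\cS$ of dimension $<m$. It is presentable, by (H4)
and Lemma \ref{lem:present}. (Apply the lemma with empty divisor, and then
add the inverse image of $E$ to the resulting marked ideal. Off $S_0$, use
the unit ideal.) Perform $\Res(\cS)$, and repeat with the new maximum.

On each component of $M$ that meets $S_0$, this removes $h$ from the finite
set of values, and introduces only termwise smaller values. By (H3) and
K\"onig's lemma, the process ends, and then $Z$ is smooth. It is functorial:
after a regular pull-back, either $h$ is still the maximum and
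$(\mathrm A_{m-1})$ applies, or $h$ does not occur and $\Res(\cS)$ pulls back
to empty blowings-up.
\smallskip

\noindent{\bf Step II. One member of $E$.}
Let $Z$ be smooth and let $H\in E$. Let $Z^H$ be the union of the components
of $Z$ not contained in $H$. We construct a sequence, with centres in $Z^H$
and over $B:=B(Z,E)$, after which $Z$ has normal crossings with $E$ at every
point of $Z^H\cap H$. We can assume that $Z=Z^H$.

Let $Y$ be the closure of $(Z\cap H)\setminus B$. As divisors on $Z$,
\begin{equation}\label{eq:YQ}
H|_Z=Y+Q,
\end{equation}
where $Q$ is effective and supported over $B$. By $(*)$ at the generic points
of $Y$, a member other than $H$ that contains a component of $Y$ also
contains the corresponding component of $Z$. All centres below lie in
$Z\cap H$ and over $B$. So $Z$ remains smooth, these statements persist, and
each blowing-up $\s$ replaces $H|_Z$ by $\s^*(H|_Z)-F|_Z$, where $F$ is its
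exceptional divisor. We write $\cI_Q\subset\cO_M$ for the ideal of $Q$ as a
subscheme of $M$.
\smallskip

(a) We have $\dim Y<m$ and $B(Y,E)\subset B$. Perform $\sP(Y)$, and define
$Q$ again by \eqref{eq:YQ}. Now $Y$ is a centre.
\smallskip

(b) Perform $\sR(\cI_Y+\cI_Q,1)$. Each blowing-up transforms this ideal into
one of the same form, with $F|_Z$ subtracted from the pull-backs of both
divisors. For $Y$ this gives the strict transform, which remains a centre by
Lemma \ref{lem:persist}. At the end, the two divisors are disjoint.

Define $Q$ once more by \eqref{eq:YQ}. Since $H|_Z$ and $Y$ have lost the
same exceptional divisors, the new $Q$ is the total transform of the old one.
Near $Y$, it is therefore a sum of restrictions of exceptional divisors
created in (b).
\smallskip

(c) Perform $\sR(\cI_Q,1)$. Each blowing-up subtracts $F|_Z$ from the
pull-backs of $Q$ and $H|_Z$. At the end, $H|_Z$ is the total transform of
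the divisor $Y$ obtained in (b).
\smallskip

We check normal crossings at the points of the final $Z\cap H$. It is enough
to consider those over a closed point $x$ of $Y$, taken at the start of (c).
Choose parameters $(z_1,\ldots,z_c,y,w)$ at $x$ such that $Z=\{z=0\}$,
$Y=\{z=y=0\}$, and each member through $x$ other than $H$ is given by some
$z_i$ or $w_i$. An equation $g$ of $H$ has the form
$$
g=u\,y\,w^\alpha+\sum a_iz_i,\qquad u(x)\neq0,
$$
and $\cI_Q=(z,w^\alpha)$ at $x$. If $\alpha=0$, then $Z$ has normal crossings
with $E$ at $x$, by $(*)$, and (c) does nothing near $x$.

Suppose that $\alpha\ne0$. Since $E$ has normal crossings, $a_i(x)\neq0$ for
some $i$ such that $z_i$ is not the equation of a member; say $i=1$. Then
$(g,z_2,\ldots,z_c,y,w)$ are coordinates at $x$, and
$$
\cI_Q=(g,z_2,\ldots,z_c,w^\alpha).
$$
So, near $x$, both $\cI_Q$ and $E$ are pulled back by the smooth morphism
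$(g,z_2,\ldots,z_c,w)$. By functoriality of $\sR$, the sequence (c) is there
an \'etale pull-back of the product of a sequence of blowings-up with the
$y$-line. Put $G:=\{y=0\}$. It follows that the total and strict transforms
of $G$ agree, and that all centres of (c) have normal crossings with $E+G$.

Now $Z$ has normal crossings with $(E-H)+G$ at $x$. By Lemma
\ref{lem:persist}, the same is true over $x$ at the end of (c). But then
$H|_Z=G|_Z$ near the points over $x$. So $Z$ has normal crossings with $E$ at
those points, by $(*)$.
\smallskip

\noindent{\bf Step III. Conclusion.}
Call the members present after Step I \emph{old}. Apply Step II to each of
them, in order. By Lemma \ref{lem:persist}, normal crossings at a point are
never destroyed; in particular, all centres lie over the original $B(Z,E)$.
Let $x$ be a point of the final $Z$. If $x\in Z^H\cap H$ for an old member
$H$, then $Z$ has normal crossings with $E$ at $x$. Otherwise, all old
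members through $x$ contain the germ of $Z$. But $Z$ has normal crossings
with the list of new members, by Lemma \ref{lem:persist} starting from
$\Lambda=\emptyset$. So it has normal crossings with $E$, by $(*)$.

The formation of $Z^H$, $B$, $Y$ and $Q$ commutes with regular pull-back.
Hence the whole sequence is functorial.
\end{proof}

\section{Resolution of a presentable system}\label{sec:proof}
We assume $(\mathrm B_m)$ and prove $(\mathrm A_m)$. Let $\cS$ be presentable
with mark $d$, and of dimension $\le m$. The number $d$ will enter the proofs
but not the construction.

We first blow up the components of $M$ that lie in $S_0$, which removes them.
This is functorial, so we can assume that $S_0$ is nowhere dense.

The rest of the construction has \emph{phases} $c=1,\ldots,\dim M$. At the
start of phase $c$, the closed set $\pi_j(S_j)\subset M$ has codimension
$\ge c$ everywhere. By \eqref{eq:system}, it can only shrink as $j$
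increases. Its points of codimension $c$ in $M$ are called \emph{active}.
They are generic points of $\pi_j(S_j)$, so there are finitely many. The
phase consists of \emph{rounds}, and ends when there are no active points.

For an active point $\eta$, a subscript $\eta$ denotes base change to
$\Spec\cO_{M,\eta}$. Note that $S_{j,\eta}$ is nonempty and lies over the
closed point. In each round, every active point \emph{proposes} a nonempty
centre in $M_{j,\eta}$, contained in $S_{j,\eta}$.
\smallskip

\noindent{\bf Step I. Carrying out the proposals.}
Let $Z\subset S_j$ be the union of the closures of the proposed centres.
Perform $\sP(Z)$, and then blow up the strict transform of $Z$. This
completes the round.

These blowings-up are $\cS$-admissible. Indeed, $\sP(Z)$ does not touch the
generic points of $Z$, so each strict transform of $Z$ lies in the current
locus, by \eqref{eq:system}. Moreover, $Z_\eta$ is the centre proposed by
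$\eta$, since no active point lies in the closure of another. So $B(Z,E_j)$
does not meet $M_{j,\eta}$. Over $\Spec\cO_{M,\eta}$, the round is therefore
exactly the blowing-up proposed by $\eta$.
\smallskip

\noindent{\bf Step II. Choosing the proposals.}
Each active point $\eta$ keeps a \emph{mark} $n$, and a \emph{plan}, which is
a finite sequence of blowings-up of $M_{j,\eta}$. At the start of the phase,
$n=1$ and the plan is empty. In a round that begins in year $j$, we proceed
as follows.
\begin{enumerate}
\item[(i)] If the plan is empty, replace it by $\sR(\cA_{n,j},n)_\eta$,
computed on $(M_j,E_j)$, with empty blowings-up omitted. The new plan is
nonempty, by Lemma \ref{lem:env}(2).
\item[(ii)] If the first centre of the plan lies in $S_{j,\eta}$, propose it
and delete that blowing-up from the plan. Otherwise, discard the plan,
replace $n$ by $n+1$, and return to (i).
\end{enumerate}

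A plan with mark $d$ is never discarded. To see this, suppose that it was
drawn up in year $j$ and has been followed until year $i$. Over
$\Spec\cO_{M,\eta}$, the transform of $\cA_{d,j}$ in year $i$ is
$\pi_i^*\cJ_{d,j}\cdot\cO(dK_i)$. This contains $\cA_{d,i}$, by Lemma
\ref{lem:env}(1). Its cosupport, and hence the next centre of the plan, lies
in $S_{i,\eta}$, by Lemma \ref{lem:env}(2). Thus $n$ never exceeds $d$, and
(i), (ii) always yield a proposal.
\smallskip

\noindent{\bf Step III. Each phase ends.}
Suppose that a point $\eta$ is active for infinitely many rounds. Its mark is
eventually a constant $n$. From then on, every plan is carried out to its
end. Let $j_1<j_2<\cdots$ be the years in which these plans are drawn up. Put
$J_k:=(\cJ_{n,j_k})_\eta\subset\cO_{M,\eta}$. Since $\eta$ is a generic point
of $\pi_{j_1}(S_{j_1})$, Lemma \ref{lem:env} gives an integer $q$ such that
$$
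J_1\supset J_2\supset\cdots\supset\fm_{M,\eta}^{qn}J_1 .
$$
The module $J_1/\fm_{M,\eta}^{qn}J_1$ has finite length. So $J_k=J_{k+1}$,
for some $k$.

It follows that, over $\Spec\cO_{M,\eta}$, the marked ideal
$(\cA_{n,j_{k+1}},n)$ is the transform of $(\cA_{n,j_k},n)$ by the $k$'th
plan. That plan is a resolution, so this transform has empty cosupport. By
Lemma \ref{lem:env}(2), $S_{j_{k+1},\eta}=\emptyset$, a contradiction.

After the last phase, the locus is empty. This defines $\Res(\cS)$. Property
(1) of Theorem \ref{thm:system} holds because the active points, the
envelopes, the tests in (ii) and the sequences $\sP(Z)$ involve only $(M,E)$
and the loci that have already occurred.
\smallskip

\noindent{\bf Step IV. Functoriality.}
Let $\cS'$ be a presentable pull-back of $\cS$ by $\vp:M'\to M$, with
$\dim\cS'\le m$. We compare the two constructions round by round. Suppose
that, at the start of a round of phase $c$, the sequence built for $\cS'$ is
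the pull-back of that for $\cS$; write $\vp_j:M_j'\to M_j$. Then
$\pi_j'(S_j')=\vp^{-1}(\pi_j(S_j))$. So the active points $\eta'$ of $M'$ are
precisely the generic points of the fibres of $\vp$ over active points
$\eta$.

Assume also, inductively, that $\eta'$ has the same mark as $\eta$, and the
pulled-back plan. Instruction (i) preserves this, since envelopes and $\sR$
are functorial. The test in (ii) has the same outcome at both points, because
$\cO_{M,\eta}\to\cO_{M',\eta'}$ is faithfully flat. So $\eta'$ proposes the
pull-back of the centre proposed by $\eta$.

Every generic point of $\vp_j^{-1}(Z)$ is a generic point of the fibre over a
generic point $\xi$ of $Z$. If $\eta=\pi_j(\xi)$, that fibre is obtained from
$\vp^{-1}(\eta)$ by a field extension. So its generic points lie over active
points $\eta'$. Hence the set $Z'$ of Step I for $\cS'$ is $\vp_j^{-1}(Z)$.
By $(\mathrm B_m)$, the round for $\cS'$ is the pull-back of that for $\cS$.
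(If $M'$ has no active points, then $\vp_j^{-1}(Z)=\emptyset$ and the round
pulls back to empty blowings-up.)

This completes the proofs of Theorem \ref{thm:system} and Proposition
\ref{prop:prep}, and therefore of Theorem \ref{thm:main}. \hfill$\Box$

\section{The singular loci of a hypersurface}
In this section we prove Theorem \ref{thm:hyp}. The sets $S_j:=\Sing X_j$
form a system of loci of codimension $\ge2$. We use the phases of Section
\ref{sec:proof}, and carry out proposals as in Step I there. It remains to
give a rule for the proposals at an active point $\eta$, and to prove that it
terminates and is functorial. Instead of one unknown mark, there is now an
unknown multiplicity along each component of each centre.

Let $(O,\fm)$ be a strict henselization of $\cO_{M,\eta}$. We number the
rounds of the current phase $j=0,1,\ldots$. Let $\pi_j:W_j\to\Spec O$ be the
base change of the ambient variety at the start of round $j$, and let $X_j$,
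$S_j$ now denote the base changes to $W_j$. Thus $\pi_0$ includes all earlier
phases, $W_{j+1}\to W_j$ is a single blowing-up, and $S_j$ lies in the closed
fibre. A divisor on $W_j$ is \emph{exceptional} if it is supported on the
exceptional divisors of the blowings-up that make up $\pi_j$.

\subsection{Candidates}
Let $D$ be an effective exceptional divisor on $W_j$, and let $D_i$ be its
push-forward to $W_i$, $i\le j$. Define
\begin{align*}
L(D)&:=\{g\in O:\ \pi_0^*g\in\cO(-D_0)\},\\
J(D)&:=\{g\in O:\ \pi_i^*g\in\cI_{S_i}^{(2)}\cdot\cO(-D_i),\ 0\le i\le j\},\\
\cA(D)&:=\pi_j^*J(D)\cdot\cO(D)\subset\cI_{S_j}^{(2)}.
\end{align*}

\begin{definition}
Let $k\ge1$. We call $D$ a \emph{candidate of level $k$} in round $j$ if:
\begin{enumerate}
\item the coefficients of $D_0$ are at most $k$, and $\fm^kL(D)\subset J(D)$;
\item for each $i\le j$, the ideal $\cA(D_i)$ on $W_i$ vanishes along no
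exceptional prime divisor, and $\cosupp(\cA(D_i),2)=S_i$.
\end{enumerate}
Its \emph{length} at level $k$ is $\length\left(J(D)/\fm^kL(D)\right)$.
\end{definition}

The length is finite, since $J(D)\subset L(D)$. By (2), the coefficients of
$D$ are the orders of $J(D)$ along the exceptional prime divisors; so $J(D)$
determines $D$. By (1), there are finitely many possibilities for $D_0$, and
the coefficients of $D$ are bounded by the orders of the nonzero ideal
$\fm^kL(D)$. So each round has finitely many candidates of a given level. If
$j>0$, then the \emph{parent} $D_{j-1}$ is a candidate of the same level,
with $L(D_{j-1})=L(D)$ and $J(D_{j-1})\supset J(D)$.

\begin{lemma}\label{lem:true}
There is an integer $k_0$ such that every round has a candidate of level $k_0$.
\end{lemma}

\begin{proof}
Let $f\in O$ be an equation of $X$, and take
$D:=\operatorname{div}(\pi_j^*f)-X_j$. Then $f\in J(D_i)$, so $\cA(D_i)$
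contains the ideal of $X_i$. This gives (2).

Let $\cT_i$ be the first derivative ideal of $\cI_{X_i}$, formed before base
change. Its zero set is $S_i$, so $\pi_0^*\fm^q\subset\cT_0$ for some $q$.
Let $\mu\ge2$ be the generic multiplicity of $X_i$ along a component of the
centre in round $i$, and let $F$ be the corresponding exceptional divisor.
Near $F$, we have $D_{i+1}=\s^*D_i+\mu F$ and, by \eqref{eq:giraud},
$$
\s^*\cT_i^2\subset\cT_{i+1}^2\cdot\cO(-(2\mu-2)F)
\subset\cT_{i+1}^2\cdot\cO(-\mu F).
$$
By induction on $i$,
$$
\pi_i^*\left(\fm^{2q}L(D)\right)\subset\cT_i^2\cdot\cO(-D_i)
\subset\cI_{S_i}^{(2)}\cdot\cO(-D_i).
$$
So (1) holds for any $k_0$ that bounds $2q$ and the coefficients of $D_0$.
\end{proof}

In round $j$, let $k$ be the least level that has a candidate, and let $\ell$
be the largest length of a candidate of that level. Call the candidates of
level $k$ and length $\ell$ \emph{leading}, and let $r$ be their number. The
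\emph{type} of the round is $(k,\ell,r)$.

\begin{lemma}\label{lem:type}
The type changes only finitely many times. If two consecutive rounds have the
same type, then their leading candidates give the same family of ideals $J(D)$.
\end{lemma}

\begin{proof}
Parents have the same level, so $k$ never decreases. It is bounded, by Lemma
\ref{lem:true}. While $k$ is constant, $\ell$ does not increase. Suppose that
$k$ and $\ell$ are the same in rounds $j$ and $j+1$. Then the parent of a
leading candidate $D$ in round $j+1$ is leading, and has the same ideal
$J(D)$. Since this ideal determines $D$, passage to the parent is injective
on leading candidates. So $r$ does not increase, and the map is bijective if
$r$ is unchanged.
\end{proof}

\subsection{The proposals}
Let $\cB_j$ be the product of the ideals $\cA(D)$, over the leading
candidates in round $j$. Its order is at least $2r$ on $S_j$, and at most $r$
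elsewhere.

We draw up a new plan in round $0$, whenever the type has just changed, and
whenever the previous plan is finished. The new plan is $\sR(\cB_j,\nu)$,
where $\nu\ge2r$ is the maximum order of $\cB_j$. (To define it, descend
$\cB_j$ to the base change of the ambient variety by an \'etale neighbourhood
of $\eta$, apply $\sR$, and pull back. By functoriality, the result does not
depend on the choices.) In each round, we propose the next centre of the plan.

While the type is constant, $\cB_j$ is obtained from the fixed ideal
$\prod J(D)\subset O$ by pulling back and removing all exceptional factors
(Lemma \ref{lem:type}). Suppose that $\cB_j$ is the transform of the ideal
for which the plan was drawn up. Then it has order $\le\nu$ everywhere, and
order exactly $\nu$ along the next centre. So its transform with mark $\nu$
has no exceptional factor, and equals $\cB_{j+1}$ if the type is unchanged.

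By induction, each proposed centre lies in $\cosupp(\cB_j,\nu)$. This is
contained in $S_j$, because $\nu>r$. Moreover, once the type has become
constant, each completed plan strictly lowers the maximum order of $\cB_j$.
Hence $S_j=\emptyset$ after finitely many rounds. The rule refers only to the
loci $S_i$ and to the previous blowings-up.

\subsection{Descent and functoriality}
Let $\vp:M'\to M$ be regular, and let $\eta'$ be a generic point of
$\vp^{-1}(\eta)$. Choose a compatible local homomorphism $O\to O'$ of strict
henselizations. It is regular and faithfully flat, and $\fm O'$ is the
maximal ideal of $O'$. So base change preserves lengths.

The exceptional prime divisors of $W_j$ are the connected components of
regular schemes that are proper over the henselian ring $O$. They correspond
to the connected components of the closed fibres of these schemes. The
residue field of $O$ is algebraically closed, so they correspond bijectively
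to the exceptional prime divisors over $O'$. The ideals $L(D)$, $J(D)$ and
$\cA(D)$ commute with base change. Therefore, so do the candidates, the
types, the ideals $\cB_j$, the plans and the proposals.

Taking $\vp$ to be the identity, we see that each proposed centre is
invariant under the absolute Galois group of the residue field of $\eta$. It
lies in the closed fibre, so it descends to a closed set over
$\Spec\cO_{M,\eta}$. This set is a centre, because
$\Spec O\to\Spec\cO_{M,\eta}$ is regular and surjective. Thus the rule gives
proposals of the kind required in Section \ref{sec:proof}. Taking $\vp$
arbitrary, we get functoriality as in Step IV there. This proves Theorem
\ref{thm:hyp}. \hfill$\Box$

\section{Two examples}

\subsection{The earlier cosupports are needed}
We prove Proposition \ref{prop:history}. On $\IA^6$, with coordinates
$(u,v,y_1,\ldots,y_4)$, let $E$ consist of $\{u=0\}$ and $\{v=0\}$, in this
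order. Let $\ucI:=((f),6)$, where
$$
f(u,v,y_1,y_2,y_3,y_4):=v^3y_1^5+u^3v^2y_2^5+u^2v^4y_3^5+u^4y_4^5 .
$$
The fifth derivatives with respect to $y_1$ and $y_4$ show that $u=v=0$ on
the cosupport. At a point where $u=v=0$, the order of $f$ is the least order
of its four terms, since they involve different monomials in $u,v$. So the
cosupport is the $y_3$-axis $L$.

Blow up $L$. In the $u$-chart, the transform of $f$ is
$$
u^2v^3y_1^5+u^4v^2y_2^5+v^4y_3^5+u^3y_4^5=f(v,u,y_4,y_1,y_2,y_3),
$$
and the divisor consists of $\{v=0\}$ and $\{u=0\}$, in this order. So the
transform restricts in this chart to a copy of $\ucI$.

Suppose that there is an assignment as in the proposition. Translations in
$y_3$ preserve $(\IA^6,E,L)$, so they preserve the first centre for $\ucI$.
That centre is therefore $L$. In any year $j$, $C_j$ is the first centre
assigned to the marked ideal $\ucI_j$. If $\ucI_j$ restricts to a copy of
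$\ucI$ on an open set, then, by functoriality, $C_j$ meets this set either in
the copy of $L$ or not at all. In both cases, $\ucI_{j+1}$ again restricts to
a copy of $\ucI$ on an open set. So the cosupport never becomes empty.
\hfill$\Box$

\subsection{Comparison with the algorithm of Bierstone and Milman}
\label{sec:compare}
It is left open in \cite[\S1.2]{BM3} whether the algorithm given there
respects weak equivalence. It does not. On $\IA^2$, take $E=\{x=0\}$ and
$$
\ucI:=((xy^2),2),\qquad \ucJ:=((xy^2,y^4),2).
$$
Since $\cJ=\cI+\cD(\cI)^2$, these are weak-equivalent \cite[\S8.1]{BM3}. We
follow the steps of \cite[\S5]{BM3}.

The companion ideal of $\ucI$ is $((y^2),2)$. Step I.B separates its
cosupport from $E$ by blowing up the origin, and then blows up the strict
transform of $\{y=0\}$.

The ideal $\cJ$ has no monomial part. Its companion ideal $(\cJ,3)$ is
resolved by blowing up the origin. The transform of $\cJ$ with mark $2$ is
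$(xy^2)$ in the $x$-chart and $y\cdot(x,y)$ in the $y$-chart. The cosupport
of the next companion ideal is the strict transform of $\{y=0\}$, and Step
I.B now blows up the point where it meets the exceptional divisor.

So the second centre is a curve for $\ucI$ and a point for $\ucJ$. By
Corollary \ref{cor:equiv}, the rule of Theorem \ref{thm:main} assigns the
same resolution to both.

\begin{thebibliography}{BMT}

\bibitem[BEV]{BEV} A. Benito, S. Encinas and O. Villamayor, \emph{Some
natural properties of constructive resolution of singularities}, Asian J.
Math. \textbf{15} (2011); arXiv:1104.0325.

\bibitem[Be]{Be} B. M. Bennett, \emph{On the characteristic functions of a
local ring}, Ann. of Math. \textbf{91} (1970), 25--87.

\bibitem[BM1]{BM2} E. Bierstone and P. D. Milman, \emph{Canonical
desingularization in characteristic zero by blowing up the maximum strata of
a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

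\bibitem[BM2]{BM3} E. Bierstone and P. D. Milman, \emph{Functoriality in
resolution of singularities}, Publ. RIMS \textbf{44} (2008), 609--639;
arXiv:math/0702375.

\bibitem[BMT]{BMT} E. Bierstone, P. D. Milman and M. Temkin,
\emph{$\mathbb Q$-universal desingularization}, Asian J. Math. \textbf{15}
(2011); arXiv:0905.3580.

\bibitem[BGV]{BGV} A. Bravo, M. L. Garc\'{\i}a-Escamilla and O. Villamayor,
\emph{On Rees algebras and invariants for singularities over perfect fields},
Indiana Univ. Math. J. \textbf{61} (2012); arXiv:1107.1797.

\bibitem[CJS]{CJS} V. Cossart, U. Jannsen and S. Saito, \emph{Canonical
embedded and non-embedded resolution of singularities for excellent
two-dimensional schemes}, arXiv:0905.2191.

\bibitem[CPS]{CPS} V. Cossart, O. Piltant and B. Schober,
\emph{Principalization of ideals using desingularization}, arXiv:2611.36073.

\bibitem[Gi]{Gi} J. Giraud, \emph{Sur la th\'eorie du contact maximal},
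Math. Z. \textbf{137} (1974), 285--310.

\bibitem[Go]{Go} E. M. Gold, \emph{Language identification in the limit},
Information and Control \textbf{10} (1967), 447--474.

\bibitem[H1]{H1} H. Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero, I, II}, Ann. of Math.
\textbf{79} (1964), 109--326.

\bibitem[H2]{H2} H. Hironaka, \emph{Idealistic exponents of singularity},
Algebraic Geometry (J. J. Sylvester Sympos.), Johns Hopkins Univ. Press,
1977, 52--125.

\bibitem[H3]{H3} H. Hironaka, \emph{Theory of infinitely near singular
points}, J. Korean Math. Soc. \textbf{40} (2003), 901--920.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities},
Ann. of Math. Studies \textbf{166}, Princeton Univ. Press, 2007.

\bibitem[Ma]{Ma} K. Matsuki, \emph{Notes on the inductive algorithm of
resolution of singularities by S. Encinas and O. Villamayor},
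arXiv:math/0103120.

\bibitem[T1]{T1} M. Temkin, \emph{Functorial desingularization of
quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke
Math. J. \textbf{161} (2012), 2207--2254.

\bibitem[T2]{T2} M. Temkin, \emph{Functorial desingularization over
$\mathbf Q$: boundaries and the embedded case}, arXiv:0912.2570.

\bibitem[V]{V} O. Villamayor, \emph{Patching local uniformizations}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 629--677.

\bibitem[W]{W} J. W{\l}odarczyk, \emph{Simple Hironaka resolution in
characteristic zero}, J. Amer. Math. Soc. \textbf{18} (2005), 779--822.

\end{thebibliography}
\end{document}
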